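\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\EIG}{\mathtt{EIG}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\tail}{\mathrm{tail}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[Exchangeable hierarchies]{A counting proof of the real tree representation of exchangeable hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G09; Secondary 60C05}
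\keywords{exchangeable, hierarchy, laminar family, weighted real tree}

\begin{document}

\begin{abstract}
Forman, Haulk and Pitman showed that, given its tail $\sigma$-algebra, an exchangeable hierarchy on $\N$ is distributed as the hierarchy of an i.i.d.\ sample from a rooted, weighted real tree. We give a short proof. A count of pairs shows that the hierarchy on the even integers is determined by the most recent common ancestors of pairs of odd integers. One application of de Finetti's theorem then yields a random probability measure on $\{0,1\}^{\N}$, from which a single formula produces the tree, as a compact subset of $\ell_1$. The representation by interval hierarchies and the description of the extreme laws follow from the same measure.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A family of sets is \emph{laminar} if any two of its members are nested or disjoint. Write $\Xi(S)$ for the family consisting of $\varnothing$, $S$ and the one-point subsets of $S$. A \emph{hierarchy} on a finite set $S$ is a laminar family of subsets of $S$, called \emph{blocks}, that includes $\Xi(S)$. Its \emph{restriction} to $A\subseteq S$ is obtained by intersecting every block with $A$.
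\end{definition}

A \emph{hierarchy on $\N$} is a sequence $\cH=(\cH_n,\,n\ge1)$ of hierarchies on the sets $[n]=\{1,\dots,n\}$, each a restriction of the next. It has a restriction $\cH|_A$ to every finite $A\subset\N$, and these restrictions generate the $\sigma$-algebra on the space of such hierarchies.

\begin{definition}
A random hierarchy $\cH$ on $\N$ is \emph{exchangeable} if the law of each $\cH_n$ is invariant under permutations of $[n]$. If in addition its restrictions to disjoint finite sets are mutually independent, it is \emph{e.i.g.}\ (exchangeable and independently generated). The set of e.i.g.\ laws is denoted $\EIG$. We put
\[
 \tail(\cH):=\bigcap_{n\ge1}\sigma\big(\cH|_A\colon A\subset\{n,n+1,\dots\}\text{ finite}\big).
\]
\end{definition}

We abbreviate ``regular conditional distribution'' to r.c.d., and we identify random laws that agree almost surely.

\subsection{The representation theorems}

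\begin{definition}\label{def:sampling}
Let $\scH$ be a laminar family on a probability space $(S,p)$, and let $s_1,s_2,\dots$ be i.i.d.\ with law $p$. The hierarchy \emph{derived} from these samples is
\[
 \cH_n:=\big\{\{i\in[n]\colon s_i\in B\}\colon B\in\scH\big\}\cup\Xi([n]),\qquad n\ge1.
\]
Its law, denoted $\Theta(\scH,p)$, is e.i.g.
\end{definition}

A \emph{real tree} is a metric space $(\T,d)$ in which any two points $\xi,\eta$ are joined by a unique arc $[[\xi,\eta]]$, this arc being isometric to a real interval. It is \emph{rooted} and \emph{weighted} by choosing a point $r$ and a Borel probability measure $p$. The \emph{fringe subtrees} $\{\eta\colon\xi\in[[r,\eta]]\}$, $\xi\in\T$, form a laminar family, and $\Theta(\T,d,r,p)$ denotes the law obtained by sampling from it.\footnote{This is the sampling rule in the abstract and in Section 4.4 of \cite{FHP}. The display before Theorem 5 there also lists the one-point subsets of $\T$, but the proof there, like ours, forms non-trivial blocks from fringe subtrees only.}

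Our purpose is to give a simple proof of the main result of Forman, Haulk and Pitman \cite[Theorem 5]{FHP}.

\begin{theorem}\label{thm:tree}
For every exchangeable hierarchy $\cH$ on $\N$ there is an $\cH$-measurable random rooted, weighted real tree $(\T,d,r,p)$ for which $\Theta(\T,d,r,p)$ is a r.c.d.\ for $\cH$ given $\tail(\cH)$. One may take $\T$ to be a compact subset of $\ell_1$, rooted at $0$.
\end{theorem}

Measurability here refers to the Hausdorff metric for $\T$ and to the weak topology for $p$. The argument also gives the other two representation results of that paper, \cite[Theorems 4 and 2]{FHP}. An \emph{interval hierarchy} is a laminar family on $[0,1)$ consisting of $\Xi([0,1))$ and of intervals $[\alpha,\beta)$. The $\sigma$-algebra on interval hierarchies is again generated by restrictions to finite sets.

\begin{theorem}\label{thm:interval}
For every exchangeable hierarchy $\cH$ on $\N$ there is an $\cH$-measurable random interval hierarchy $\scH$ for which $\Theta(\scH,\Leb)$ is a r.c.d.\ for $\cH$ given $\tail(\cH)$. The e.i.g.\ laws are exactly the laws $\Theta(\scH,\Leb)$ with $\scH$ a non-random interval hierarchy.
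\end{theorem}

\begin{theorem}\label{thm:EIG}
\begin{enumerate}[label=(\roman*)]
\item The extreme exchangeable laws are exactly the e.i.g.\ laws.
\item Every exchangeable $\cH$ has an $\EIG$-valued r.c.d.\ $\cL$ given $\tail(\cH)$.
\item Any $\EIG$-valued r.c.d.\ for $\cH$, given any $\sigma$-algebra, equals $\cL$ a.s.
\end{enumerate}
\end{theorem}

Section \ref{sec:prelim} fixes notation and states the two textbook results that we use. Section \ref{sec:measure} reduces an exchangeable hierarchy to a random measure on $\{0,1\}^\N$; the key step is the count in Lemma \ref{lem:witness}. Section \ref{sec:tree} turns this measure into a tree and completes the proof of Theorem \ref{thm:tree}. The other two theorems are proved in Section \ref{sec:other}, and Section \ref{sec:complements} contains an example and a closing remark.

\subsection{Related work}

The proof in \cite{FHP} measures the asymptotic frequencies of the blocks along the spine leading to each label, as in the theory of exchangeable compositions \cite{Gnedin}. It grows a tree one spine at a time, passes to a limit, and then locates the branch point of each pair of samples. Gerstenberg \cite{Gerstenberg} obtained an interval representation for the wider class of exchangeable interval hypergraphs, by way of erased-interval processes and a lemma on random rectangles meeting a compact set. Foutel-Rodier, Lambert and Schertzer \cite[Appendix A]{FLS} recovered versions of Theorems \ref{thm:tree} and \ref{thm:interval} from their theory of exchangeable coalescents and ultrametric spaces. Forman \cite{Forman} built on \cite{FHP} to obtain a canonical representing tree. Related sampling representations are due to Evans, Gr\"ubel and Wakolbinger \cite{EGW} for binary plane trees, to Geldbach \cite{Geldbach} for general plane trees, and to Gufler \cite{Gufler} for semi-ultrametrics.

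The present proof differs in that the hierarchy is recovered from a countable list of blocks by a finite count, before any metric or planar order is introduced. Edge lengths can then be arbitrary summable weights. As a result we need no theory of compositions, ultrametrics or exchangeable arrays, no limit of trees, and no separate treatment of atoms or of mass on the skeleton.

Several ingredients are borrowed. From \cite{FHP} we take the device of setting aside half of the labels as reference points and applying de Finetti's theorem to the other half. The count in Lemma \ref{lem:witness} is an instance of the leave-one-out reasoning familiar from sample compression \cite{FW}. The description of a hierarchy by triples is standard in phylogenetics \cite{SS}. Metrizing a tree by weighting its splits goes back to Buneman \cite{Buneman}; L\"ohr and Winter \cite{LW} give a version for continuum trees, including compact ones. Giving each branch its own direction in $\ell_1$ is due to Aldous \cite{Aldous}.

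\section{Preliminaries}\label{sec:prelim}

\subsection{Triples and most recent common ancestors}

Consider a hierarchy on a finite set $S$. For distinct $u,v,w\in S$, write $uv|w$ if some block contains $u$ and $v$ but not $w$. This relation depends only on the restriction to $\{u,v,w\}$. The blocks containing a given point are nested, so for $a\ne b$ there is a smallest block containing $a$ and $b$. This is their \emph{most recent common ancestor}
\begin{equation}\label{eq:mrca}
 a\wedge b=S\setminus\{w\colon ab|w\}.
\end{equation}

\begin{lemma}\label{lem:triples}
Every block $B$ with at least two elements equals $a\wedge b$ for some distinct $a,b\in B$. Consequently a hierarchy is determined by the relation $uv|w$.
\end{lemma}

\begin{proof}
Fix $a\in B$. The blocks $a\wedge b$, $b\in B\setminus\{a\}$, are nested and have union $B$, so the largest of them is $B$. The second assertion follows from \eqref{eq:mrca}.
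\end{proof}

For a hierarchy on $\N$ we define $a\wedge b$ by \eqref{eq:mrca} with $S=\N$. Its intersection with a finite set $A\ni a,b$ is the most recent common ancestor of $a$ and $b$ in $\cH|_A$. In particular the sets $a\wedge b$ form a laminar family.

\subsection{Laminar measures}

Let $\cP$ be the set of subsets of $\N$, identified with the compact space $\{0,1\}^\N$, and let $C_k:=\{x\in\cP\colon k\in x\}$.

\begin{definition}
A probability measure $\nu$ on $\cP$ is \emph{laminar} if, for all $j$ and $k$, at least one of the sets $C_j\cap C_k$, $C_j\setminus C_k$, $C_k\setminus C_j$ is $\nu$-null.
\end{definition}

These three sets are open, so any of them that is null misses the closed support $K$ of $\nu$. Hence $\{C_k\cap K\colon k\ge1\}$ is a laminar family. We write $\Theta(\nu)$ for the law obtained by sampling from this family with law $\nu$. In the hierarchy derived from samples $x_1,x_2,\dots$,
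\begin{equation}\label{eq:rule}
 uv|w\quad\Longleftrightarrow\quad x_u\cap x_v\not\subseteq x_w.
\end{equation}
In particular $\Theta(\nu)$ is a Borel function of $\nu$.

\subsection{Two standard results}

The first is de Finetti's theorem \cite[Chapter 1]{Kallenberg}: the empirical measures of an exchangeable sequence in a compact metric space converge a.s.\ to a random probability measure $\nu$, and given $\nu$ the sequence is i.i.d.\ with law $\nu$.

The second is the usual metric criterion for real trees \cite[Chapter 3]{Evans}. In a metric space with base point $r$, put $\langle\xi,\eta\rangle:=\frac12\big(d(r,\xi)+d(r,\eta)-d(\xi,\eta)\big)$. If the space is connected and
\begin{equation}\label{eq:hyp}
 \langle\xi,\zeta\rangle\ge\min\{\langle\xi,\eta\rangle,\langle\eta,\zeta\rangle\}\qquad\text{for all }\xi,\eta,\zeta,
\end{equation}
then it is a real tree. In a real tree, $\xi\in[[r,\eta]]$ if and only if $\langle\xi,\eta\rangle=d(r,\xi)$.

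\section{From a hierarchy to a laminar measure}\label{sec:measure}

Throughout this section $\cH$ is an exchangeable hierarchy on $\N$.

\subsection{Odd pairs suffice}

\begin{lemma}\label{lem:witness}
Let $u,v,w$ be distinct even integers. Almost surely on the event $\{uv|w\}$, there are distinct odd integers $a,b$ such that $a\wedge b$ contains $u$ and $v$ but not $w$.
\end{lemma}

\begin{proof}
Let $S$ consist of $u$, $v$ and $m-2$ odd integers, and work in $\cH|_{S\cup\{w\}}$. Call a pair $\{i,j\}\subseteq S$ \emph{bad} if $ij|w$, but there are no distinct $a,b\in S\setminus\{i,j\}$ for which $a\wedge b$ contains $i$ and $j$ but not $w$.

Among the blocks that do not contain $w$, the maximal ones are disjoint subsets of $S$, and every bad pair lies in one of them, say $B$. By Lemma \ref{lem:triples}, $B=a\wedge b$ for some distinct $a,b\in B$. A bad pair in $B$ must include $a$ or $b$, so $B$ contains at most $2\,\#B$ bad pairs. There are therefore at most $2m$ bad pairs in all. By exchangeability every pair in $S$ is equally likely to be bad, so
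\[
 \PP(\{u,v\}\text{ is bad})\le 2m\Big/\binom m2=\frac4{m-1}.
\]
If $uv|w$ and no odd $a,b$ as in the statement exist, then $\{u,v\}$ is bad for every $m$. This event thus has probability zero.
\end{proof}

Let $\cG$ be the restriction of $\cH$ to the even integers, with $2i$ relabeled $i$. By exchangeability, $\cG$ has the same law as $\cH$.

\begin{proposition}\label{prop:coding}
There is an $\cH$-measurable random laminar measure $\nu$ such that the conditional law of $\cG$ given $\nu$ is $\Theta(\nu)$.
\end{proposition}

\begin{proof}
Enumerate the pairs of distinct odd integers as $\{a_k,b_k\}$, $k\ge1$, and set
\[
 x_i:=\{k\colon 2i\in a_k\wedge b_k\}\in\cP,\qquad i\ge1.
\]
Finite permutations of the even integers preserve the law of $\cH$, so $(x_i)$ is exchangeable. Let $\nu$ be the measure given by de Finetti's theorem.

Since $a_j\wedge b_j$ and $a_k\wedge b_k$ are nested or disjoint, one of the sets $C_j\cap C_k$, $C_j\setminus C_k$, $C_k\setminus C_j$ contains no $x_i$. Given $\nu$, the $x_i$ are i.i.d.\ with law $\nu$, so this set is a.s.\ $\nu$-null. Thus $\nu$ is a.s.\ laminar; on the exceptional event we replace it by $\delta_\varnothing$.

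Finally, $\cG$ a.s.\ satisfies \eqref{eq:rule} for all distinct $u,v,w$. The implication $\Rightarrow$ is Lemma \ref{lem:witness}. For $\Leftarrow$, if $k\in(x_u\cap x_v)\setminus x_w$, then $a_k\wedge b_k$ contains $2u$ and $2v$ but not $2w$. By Lemma \ref{lem:triples}, $\cG$ is a.s.\ the hierarchy derived from the samples $(x_i)$.
\end{proof}

\subsection{Conditioning on the tail}

We pass from $\cG$ back to $\cH$ using statistics that take the same value on both. Fix a hierarchy $h$ on $[n]$, and let $E_h$ be the set of hierarchies on $\N$ whose restriction to $[n]$ is $h$. The sets
\[
 A_q:=2^q\cdot\{1,3,\dots,2n-1\},\qquad q\ge0,
\]
are pairwise disjoint. Let $\cH^{(q)}$ be $\cH|_{A_q}$, relabeled by $[n]$ in increasing order, and define
\[
 f_h(\cH):=\limsup_{N\to\infty}\frac1N\,\#\{q<N\colon\cH^{(q)}=h\}.
\]
This function is tail-measurable. Since $\cG^{(q)}=\cH^{(q+1)}$, we have $f_h(\cG)=f_h(\cH)$. Under an e.i.g.\ law the $\cH^{(q)}$ are i.i.d., so the law of large numbers gives
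\begin{equation}\label{eq:lln}
 f_h=\theta(E_h)\quad\theta\text{-a.s.},\qquad\text{for every }\theta\in\EIG.
\end{equation}

\begin{proposition}\label{prop:tail}
For $\nu$ as in Proposition \ref{prop:coding} and every $h$, almost surely
\begin{equation}\label{eq:tail}
 \PP\big(\cH\in E_h\mid\tail(\cH)\big)=f_h(\cH)=\Theta(\nu)(E_h).
\end{equation}
Hence $\Theta(\nu)$ is a r.c.d.\ for $\cH$ given $\tail(\cH)$.
\end{proposition}

\begin{proof}
Let $D$ be a tail event in the space of hierarchies on $\N$, and let $\theta\in\EIG$. As $D$ is measurable with respect to the restrictions to finite subsets of $\N\setminus[n]$, it is independent of $E_h$ under $\theta$. By \eqref{eq:lln},
\[
 \theta(E_h\cap D)=\theta(E_h)\,\theta(D)=\int_Df_h\,d\theta.
\]
The two outer expressions are linear in $\theta$. They therefore also agree for the mixture $\EE[\Theta(\nu)]$, which is the law of $\cG$ and so of $\cH$. This is the first equality in \eqref{eq:tail}.

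Applying \eqref{eq:lln} to $\cG$ conditionally on $\nu$ gives $\Theta(\nu)(E_h)=f_h(\cG)=f_h(\cH)$ a.s., which is the second. The last assertion follows because the sets $E_h$, with $\varnothing$, form a countable generating $\pi$-system.
\end{proof}

\section{From a laminar measure to a real tree}\label{sec:tree}

Fix a non-random laminar measure $\nu$ with support $K$. Informally, we read each $x\in K$ as a word whose letter $k$ means ``move a distance $2^{-k}$ in the $k$th coordinate direction of $\ell_1$.'' The tree is the union of the resulting paths.

\subsection{Ordering the letters}

Define a total order on $\N$ by declaring $k\prec j$ if $\nu(C_k)>\nu(C_j)$, or if $\nu(C_k)=\nu(C_j)$ and $k<j$.

\begin{lemma}\label{lem:initial}
For $x,y\in K$, the set $x\cap y$ is an initial segment of $x$ in the order $\prec$. In particular, for $x,y,z\in K$ the sets $x\cap y$ and $x\cap z$ are nested.
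\end{lemma}

\begin{proof}
Let $k\in x\cap y$ and $j\in x\setminus y$. The open sets $C_j\cap C_k$ and $C_k\setminus C_j$ contain $x$ and $y$ respectively, so both have positive mass. Therefore $C_j\setminus C_k$ is null and $\nu(C_k)>\nu(C_j)$. Thus $k\prec j$.
\end{proof}

\subsection{The tree}

For $x\in\cP$ let $|x|:=\sum_{k\in x}2^{-k}$. For $k\in x$, let $J_k(x)$ be the open interval of length $2^{-k}$ with left endpoint $|\{j\in x\colon j\prec k\}|$. For $k\notin x$, let $J_k(x):=\varnothing$. These are disjoint subintervals of $[0,|x|]$ of total length $|x|$, so they cover it up to a null set. Define
\begin{equation}\label{eq:gamma}
 \gamma_x(t):=\big(\Leb(J_k(x)\cap[0,t]),\ k\ge1\big)\in\ell_1,\qquad 0\le t\le1,
\end{equation}
and
\[
 \T:=\{\gamma_x(t)\colon x\in K,\ 0\le t\le1\}.
\]
Let $d$ be the $\ell_1$ distance and let $p$ be the image of $\nu$ under $x\mapsto\gamma_x(1)$.

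\begin{proposition}\label{prop:tree}
The space $(\T,d)$ is a compact real tree, and $\Theta(\T,d,0,p)=\Theta(\nu)$. The pair $(\T,p)$ is a Borel function of $\nu$.
\end{proposition}

\begin{proof}
The $k$th coordinate of $\gamma_x(t)$ is continuous in $(x,t)$ and at most $2^{-k}$, so $\gamma$ is continuous on $\cP\times[0,1]$. Hence $\T$ is compact. It is connected because every path $\gamma_x$ starts at $0$.

For vectors in $\ell_1$ with non-negative coordinates and base point $0$, we have $\langle\xi,\eta\rangle=\sum_k\min\{\xi_k,\eta_k\}$. Let $x,y\in K$. By Lemma \ref{lem:initial}, $J_k(x)=J_k(y)=J_k(x\cap y)$ for $k\in x\cap y$, while for any other $k$ one of $J_k(x)$, $J_k(y)$ is empty. Therefore
\begin{equation}\label{eq:product}
 \langle\gamma_x(s),\gamma_y(t)\rangle
 =\sum_{k\in x\cap y}\Leb\big(J_k(x\cap y)\cap[0,\min\{s,t\}]\big)
 =\min\{s,t,|x\cap y|\}.
\end{equation}
For $x,y,z\in K$ the sets $x\cap y$ and $y\cap z$ are nested, and the smaller one lies in $x\cap z$. So $|x\cap z|\ge\min\{|x\cap y|,|y\cap z|\}$. With \eqref{eq:product} this gives \eqref{eq:hyp}, and $\T$ is a real tree.

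Taking $y=x$ in \eqref{eq:product} shows that $\gamma_x$ maps $[0,|x|]$ isometrically onto $[[0,\gamma_x(1)]]$. The fringe subtrees containing $\gamma_x(1)$ are thus those rooted at the points $\gamma_x(s)$, $0\le s\le|x|$. By \eqref{eq:product}, the one rooted at $\gamma_x(s)$ contains $\gamma_y(1)$ exactly when $s\le|x\cap y|$. Hence some fringe subtree contains $\gamma_x(1)$ and $\gamma_y(1)$ but not $\gamma_z(1)$ if and only if $|x\cap z|<|x\cap y|$. Since $x\cap z$ and $x\cap y$ are nested, this holds if and only if $x\cap y\not\subseteq z$.

Now let $(x_i)$ be i.i.d.\ with law $\nu$. The points $\gamma_{x_i}(1)$ are i.i.d.\ with law $p$, and we have just shown that the hierarchy derived from them satisfies \eqref{eq:rule}. Lemma \ref{lem:triples} gives $\Theta(\T,d,0,p)=\Theta(\nu)$.

For measurability, note that each relation $k\prec j$ is Borel in $\nu$, so $\gamma_x(t)$ is jointly Borel in $(\nu,x,t)$. Thus $p$ is Borel in $\nu$. By continuity, $\T$ meets an open set $O$ if and only if $(\nu\otimes\Leb)\{(x,t)\colon\gamma_x(t)\in O\}>0$. This is a Borel condition on $\nu$, and the events of meeting open sets generate the Borel $\sigma$-algebra of the Hausdorff metric.
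\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Apply Proposition \ref{prop:tree} to the $\cH$-measurable measure $\nu$ of Proposition \ref{prop:coding}. Then $\Theta(\T,d,0,p)=\Theta(\nu)$, which by Proposition \ref{prop:tail} is a r.c.d.\ for $\cH$ given $\tail(\cH)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:interval} and \ref{thm:EIG}}\label{sec:other}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
Let $Z$ be the compact space of sequences of pairs $(\alpha_k,\beta_k)$ with $0\le\alpha_k\le\beta_k\le1$. We regard its elements as sequences $I=(I_k)$ of intervals $I_k=[\alpha_k,\beta_k)$. Let $U$ be uniform on $[0,1)$, and let $\Psi(I)$ be the law on $\cP$ of $\{k\colon U\in I_k\}$. Since $U$ a.s.\ avoids all the endpoints of a given $I$, the map $\Psi$ is weakly continuous. So $\Psi(Z)$ is compact.

We claim that every laminar $\nu$ lies in $\Psi(Z)$. Fix $n$ and consider the finitely many sets $y=x\cap[n]$, $x\in K$. They can be listed so that, for each $k\le n$, those containing $k$ are consecutive. Indeed, this is possible for any laminar family on a finite set: list each maximal proper member by induction, and concatenate these lists with the remaining points. Cut $[0,1)$ into half-open intervals in this order, giving $y$ the length $\nu\{x\colon x\cap[n]=y\}$. Let $I_k$ be the union of the intervals of those $y$ that contain $k$. Then $\Psi(I)$ is the law of $x\cap[n]$ under $\nu$. This converges to $\nu$ as $n\to\infty$, which proves the claim.

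A preimage can be chosen measurably. Take a continuous map $\kappa$ from the Cantor set in $[0,1]$ onto $Z$. By compactness, the least element $c(\nu)$ of $(\Psi\circ\kappa)^{-1}\{\nu\}$ is a lower semicontinuous function of $\nu\in\Psi(Z)$. Hence $I=\kappa(c(\nu))$ is Borel in $\nu$, and $\Psi(I)=\nu$.

Apply this to the measure $\nu$ of Proposition \ref{prop:coding}. For all $j,k$, one of $I_j\cap I_k$, $I_j\setminus I_k$, $I_k\setminus I_j$ is Lebesgue null, and is therefore empty because the intervals are half-open. So
\[
 \scH:=\{I_k\colon k\ge1\}\cup\Xi([0,1))
\]
is an $\cH$-measurable interval hierarchy. Independent uniform samples $U_i$ are a.s.\ distinct, and the sets $\{k\colon U_i\in I_k\}$ are i.i.d.\ with law $\nu$. Thus $\Theta(\scH,\Leb)=\Theta(\nu)$, and Proposition \ref{prop:tail} gives the first assertion.

Every law $\Theta(\scH,\Leb)$ is e.i.g. Conversely, if $\cH$ has law $\theta\in\EIG$, then $\Theta(\nu)=\theta$ a.s.\ by \eqref{eq:lln} and \eqref{eq:tail}. Almost every realization of $\scH$ then represents $\theta$.
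\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EIG}]
(ii) Take $\cL=\Theta(\nu)$ in Proposition \ref{prop:tail}.

(iii) If $\mathcal M$ is such a r.c.d., then \eqref{eq:lln}, applied conditionally, gives $\mathcal M(E_h)=f_h(\cH)=\cL(E_h)$ a.s.\ for every $h$.

(i) Suppose $\theta\in\EIG$ is a convex combination in which an exchangeable law $\lambda$ has positive weight. By \eqref{eq:lln}, $f_h=\theta(E_h)$ holds $\lambda$-a.s. By \eqref{eq:tail}, $\lambda(E_h)=\int f_h\,d\lambda=\theta(E_h)$. So $\lambda=\theta$, and $\theta$ is extreme.

Conversely, suppose the law $\EE[\cL]$ of $\cH$ is not e.i.g. Then $\cL$ is not a.s.\ constant, so for some $h$ and $c$ the event $B=\{\cL(E_h)>c\}$ has probability strictly between $0$ and $1$. Thus $\EE[\cL]$ is a proper convex combination of the distinct exchangeable laws $\EE[\cL\mid B]$ and $\EE[\cL\mid B^c]$.
\end{proof}

\section{Complements}\label{sec:complements}

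\begin{example}[The comb]
Let $\cH$ be derived by uniform samples $(U_i)$ from the family $\{[t,1)\colon0\le t<1\}$. Then $a\wedge b=\{i\colon U_i\ge\min\{U_a,U_b\}\}$. Almost surely, no ancestor of an even pair equals an ancestor of an odd pair, so Lemma \ref{lem:witness} cannot be strengthened to an equality of blocks.

With $\tau_k:=\min\{U_{a_k},U_{b_k}\}$ we have $x_i=\{k\colon\tau_k\le U_{2i}\}$, and $\prec$ lists the letters in increasing order of $\tau_k$. The tree is an arc of length $1$, on which the $i$th sample lies at distance $\sum_{k\colon\tau_k\le U_{2i}}2^{-k}$ from the root. The $\tau_k$ are dense in $[0,1]$, so $\prec$ is not a well-order. Formula \eqref{eq:gamma} handles this case with no change.
\end{example}

The metric on $\T$ depends on the odd labels and on the enumeration of their pairs, although $\Theta(\T,d,0,p)$ does not. A representative that is unique up to isomorphism is provided by the later theorem of Forman \cite{Forman}, which we neither use nor reprove.

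\end{document}
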